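\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bg}{\mathbf g}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bK}{\mathbf K}
\newcommand{\bI}{\mathbb I}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CE}{\mathcal E}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1}\par\nopagebreak\smallskip}

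\title{Global well-posedness and the optimal Lebesgue exponent\\
for the compressible fluid model of Korteweg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Korteweg system in $\R^N$, $N\ge2$, near a constant state with positive sound speed. A unique global solution is constructed for data that are small in $L_q$, $q=\min\{N,4N/(N+1)\}$, at low frequencies and in a scaling critical norm at high frequencies. For $N=2,3$ this is the analogue of Kato's $L_N$ theorem. In every dimension, $q$ is the largest exponent for which the solution obeys the scale invariant bound of Koch and Tataru. For $N\ge5$ the constant state is unstable under smooth perturbations that are small in $L_N\cap L_\infty$. The proof rests on space-time estimates for sound waves with $L_q$ data.
\end{abstract}

\section{Introduction}

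This paper is concerned with the Cauchy problem for the compressible viscous fluid model of Korteweg type in $\R^N$, $N\ge2$:
\begin{equation}\label{nsk}
\left\{\begin{aligned}
&\pd_t\rho+\dv(\rho\bu)=0&&\text{in $\R^N$ for $t>0$},\\
&\rho(\pd_t\bu+\bu\cdot\nabla\bu)-\DV(\bS(\bu)+\bK(\rho))+\nabla P(\rho)=0&&\text{in $\R^N$ for $t>0$},\\
&(\rho,\bu)|_{t=0}=(\rho_*+\rho_0,\bu_0)&&\text{in $\R^N$}.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $\bu$. The reference density $\rho_*$ is a positive constant, the pressure $P$ is smooth on $(0,\infty)$, and $\DV$ is the divergence taken row by row. The viscous and capillary stresses are
\begin{align*}
\bS(\bu)&=\mu_*(\nabla\bu+\nabla\bu^\top)+(\nu_*-\mu_*)\dv\bu\,\bI,\\
\bK(\rho)&=\frac{\kappa_*}{2}(\Delta\rho^2-|\nabla\rho|^2)\bI-\kappa_*\nabla\rho\otimes\nabla\rho.
\end{align*}
Throughout the paper the constants satisfy
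\begin{equation}\label{condi}
\mu_*>0,\quad \mu_*+\nu_*>0,\quad \kappa_*>0,\quad P'(\rho_*)>0.
\end{equation}

The model goes back to Korteweg and to Dunn and Serrin \cite{DS}. Small global solutions were obtained by Hattori and Li \cite{HL} in Sobolev spaces, and by Danchin and Desjardins \cite{DD} in the critical space $\dot B^{N/2-1}_{2,1}$. Charve, Danchin and Xu \cite{CDX} allowed the high frequencies to lie in critical Besov spaces built on $L_p$, $p\le\min\{4,2N/(N-2)\}$, and kept $\dot B^{N/2-1}_{2,1}$ for the low frequencies. Murata and Shibata \cite{MS} worked in the maximal regularity class. For $N\ge3$ and $(\mu_*+\nu_*)^2\ne4\rho_*^3\kappa_*$, they proved global well-posedness for data small in
\begin{equation}\label{MSdata}
D_{q_1,p}\cap D_{q_2,p}\cap L_{q_1/2},\qquad D_{a,p}=B^{3-2/p}_{a,p}\times B^{2-2/p}_{a,p},
\end{equation}
where $1/q_1=1/q_2+1/N$, $q_1<N<q_2$ and $2/p+N/q_2<1$. Their proof uses $q_1/2\le2$. Among Lebesgue spaces, none of these results admits low frequencies that are merely in $L_p$ with $p>2$.

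The obstacle is the propagation of sound. At low frequencies the linearized flow behaves like $e^{\pm ict|D|}e^{t\Delta}$, which is not uniformly bounded on $L_p$ for $p\ne2$; see Hoff and Zumbrun \cite{HZ}. This difficulty is absent if $P'(\rho_*)=0$ (Song and Xu \cite{SX}), in Fourier--Besov spaces (Fujii and Li \cite{FL}), and for short times (Haspot \cite{H}). The preprint \cite{W} states a small data theorem in $L_p$-Sobolev spaces for every $1<p<\infty$. However, its linear estimates include an $L_p$-$L_\infty$ decay of order $t^{-N/2p}$, which is false for $p>2$ by \eqref{shell} below. Large solutions are known for particular density dependent coefficients; see \cite{GHMZ}.

The closest works on the low frequencies concern the system without capillarity. For $N=3$, Guo, Song and Yang \cite{GSY} used fixed-time estimates for the wave group to treat low frequencies in $\dot B^{-3+7/p}_{p,1}$, a condition that follows from $L_p$ when $p<7/3$. Chen and Guo \cite{CG} recently applied Strichartz and local smoothing estimates to the same semigroup, in order to study well-posedness in critical Besov spaces.

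For incompressible fluids, smallness in $L_N$ suffices by Kato's theorem \cite{Ka}, and the solution is controlled in the scale invariant norm of Koch and Tataru \cite{KT}. We determine exactly the Lebesgue exponents for which the same is true of \eqref{nsk}. On the time scale $t\sim T^2$, parabolic rescaling turns \eqref{nsk} into a system with Mach number $1/T$. The nonlinear part of the solution is allowed to grow like a power of $T$ in $L_2$, and the Strichartz estimate recovers this power, an idea familiar from the low Mach number limit \cite{D,FZZ}. The linear part has infinite energy. We control its self-interaction by local smoothing, a tool that also appears in \cite{CG}. Such estimates lose a small power of $T$, which the critical case does not tolerate. Two devices remove the loss. The solenoidal part is estimated in a norm in which time is integrated first, where the Stein--Tomas theorem gives a bound without loss, as in the square function estimates of \cite{MSS}. In addition, the energy estimate is split into two levels with different growth rates.

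We now fix the notation. The spaces $L_p$, $W^n_p$, $B^s_{p,a}$ are taken over $\R^N$, and $C$, $c$ are positive constants that may change from line to line. For an interval $J$ and a function $f(s,y)$ on $J\times\R^N$, let
\[
\|f\|_{L_{a,p}(J)}=\big\|\,\|f(\cdot,y)\|_{L_p(J)}\big\|_{L_a(\R^N)},\qquad
|f|_n=\sum_{|\beta|\le n}|\pd_y^\beta f|.
\]
By Minkowski's inequality, $\|f\|_{L_{a,p}(J)}\le\|f\|_{L_p(J,L_a)}$ if $a\ge p$. Fix a smooth radial non-increasing $\varphi$ with $\varphi=1$ for $|\xi|\le1$ and $\varphi=0$ for $|\xi|\ge2$. Let $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$ and $\Delta_j=\psi(2^{-j}D)$ for $j\in\mathbb Z$. We use the variables
\[
\theta=\rho-\rho_*,\quad \bmm=\rho\bu,\quad V=(\theta,\nabla\theta,\bmm),\quad V_0=(\rho_0,\nabla\rho_0,\bmm_0).
\]
Here $\bmm_0=(\rho_*+\rho_0)\bu_0$; for rough data it is $\bmm_0$ that is prescribed. We always suppose that $V_0=\sum_j\Delta_jV_0$ in $\mathcal S'$. The solution of the linearized problem is denoted by $S(t)V_0$. Finally, let
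\begin{equation}\label{exponents}
q=\min\Big\{N,\frac{4N}{N+1}\Big\},\qquad 3N<r<\infty,\qquad \tau=\frac12-\frac N{2r},
\end{equation}
so that $q=2$ if $N=2$, and $q=4N/(N+1)\in[3,4)$ if $N\ge3$. The data and the solution are measured by
\begin{align*}
\CI&=\|\rho_0\|_{L_\infty}+\sup_{j\le0}\|\Delta_jV_0\|_{L_q}+\sup_{j>0}2^{-2\tau j}\|\Delta_jV_0\|_{L_4\cap L_r},\\
[V]&=\sup_{x_0\in\R^N,\,R>0}\Big(R^{-N}\int_0^{R^2}\!\!\int_{|x-x_0|<R}|V|^2\,dx\,dt\Big)^{1/2}.
\end{align*}
The second quantity is the norm of Koch and Tataru. Our main results are the following.

\begin{thm}\label{global}
Let $N\ge2$, assume \eqref{condi}, and let $q$, $r$, $\tau$ be as in \eqref{exponents}. There exist $\epsilon>0$ and $C$ such that, if $\CI<\epsilon$, problem \eqref{nsk} has a global solution which is classical for $t>0$ and satisfies $V(t)\to V_0$ in $\mathcal S'$ as $t\to0$. It is unique in the class \eqref{class} below, and
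\begin{align}
\sup_{t>0}\|\theta(t)\|_{L_\infty}+[V]&\le C\CI,\label{main1}\\
\|V(t)\|_{L_\infty}&\le C\CI\,t^{-\frac12+\frac1{2q}}&&(t\ge1),\label{main2}\\
\|V(t)-S(t)V_0\|_{L_\infty}&\le C\CI^2\,t^{-\frac38}&&(t\ge1).\label{main3}
\end{align}
\end{thm}

\begin{cor}\label{kato}
Theorem \ref{global} applies whenever
$\|\rho_0\|_{L_q\cap L_\infty}+\|\nabla\rho_0\|_{L_N}+\|\bu_0\|_{L_q\cap L_N}$
is small. In particular, for $N=2,3$ it suffices that
\[
\|\rho_0\|_{L_\infty}+\|(\rho_0,\nabla\rho_0,\bu_0)\|_{L_N}\quad\text{is small.}
\]
\end{cor}

\begin{thm}\label{sharp}
Assume \eqref{condi}, let $n\ge0$ be an integer, and set $\|\cdot\|_{(p)}=\|\cdot\|_{W^n_p\cap W^n_\infty}$.
\begin{enumerate}
\item[\rm(1)] Let $N\ge2$ and $p>q$. For the solutions of Theorem \ref{global} with Schwartz data, the ratio $[V]/\|V_0\|_{(p)}$ is unbounded, however small the data are required to be.
\item[\rm(2)] If $N\ge3$, the function $t^{-1/2+1/(2q)}$ in \eqref{main2} cannot be replaced by one that decays faster.
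\item[\rm(3)] Let $N\ge4$ and $p>(4N-2)/(N-1)$. There exist $\delta_1>0$ and Schwartz data $V_0^T$, with $\|V_0^T\|_{(p)}\to0$ as $T\to\infty$, such that no solution on $[0,T^2]$ with data $V_0^T$ satisfies both $|\rho-\rho_*|\le\delta_1$ and the energy inequality \eqref{energy}. If $N\ge5$, one may take $p=N$.
\end{enumerate}
\end{thm}

\begin{remark}
(1) Data that are small in \eqref{MSdata} with $q_1\le4$ satisfy the hypothesis of Corollary \ref{kato}. Thus $L_{q_1/2}$ is relaxed to $L_q$, the regularity is lowered to the critical level, $N=2$ is included, and no relation between viscosity and capillarity is needed. For $N=3$ the condition in $L_{q_1/2}$ can simply be deleted. The faster decay found in \cite{MS} is due to that condition; compare Theorem \ref{sharp} (2).

(2) For $N=2,3$, the norm $\CI$ is weaker than the norm of \cite{CDX} applied to $V_0$. It also admits tails like $\bu_0=\epsilon(1+|x|^2)^{-1/2}\mathbf e_1$. For $N\ge4$ neither class contains the other.

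(3) Kato's theorem with the bound \eqref{main1} therefore holds if and only if $N\le3$, and for $N\ge5$ even stability in $L_\infty$ fails. We do not decide whether stability without \eqref{main1} holds for $q<p\le(4N-2)/(N-1)$ when $N\ge4$, which includes $L_4(\R^4)$, nor for the supercritical exponents $p>N$ when $N=2,3$.
\end{remark}

\section{Estimates for the linearized problem}

With $\alpha_*=\mu_*/\rho_*$, $\beta_*=\nu_*/\rho_*$ and $c_*=\sqrt{P'(\rho_*)}$, the equations \eqref{nsk} take the form
\begin{equation}\label{nsk2}
\left\{\begin{aligned}
&\pd_t\theta+\dv\bmm=0,\\
&\pd_t\bmm-\alpha_*\Delta\bmm-\beta_*\nabla\dv\bmm+c_*^2\nabla\theta-\kappa_*\rho_*\nabla\Delta\theta=\DV\bH,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
\bH={}&-\frac{\bmm\otimes\bmm}{\rho}-\Big(P(\rho)-P(\rho_*)-c_*^2\theta+\frac{\kappa_*}2|\nabla\theta|^2\Big)\bI-\kappa_*\nabla\theta\otimes\nabla\theta\\
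&-\bS\Big(\frac{\theta\bmm}{\rho_*\rho}\Big)+\kappa_*\dv(\theta\nabla\theta)\bI.
\end{align*}
We only use the following structure:
\begin{equation}\label{structure}
\bH(V)=H_1(V)+\nabla H_2(V),\qquad H_1=G_1(\theta)(V\otimes V),\quad H_2=\theta\,G_2(\theta)V.
\end{equation}
Here $\nabla H_2$ stands for a constant linear combination of first derivatives, and $G_1$, $G_2$ are smooth tensor valued functions on $|\theta|\le\rho_*/2$.

\subsection{The solution operator}

Let $\mathbb P$ be the Helmholtz projection, $\omega_*=(\alpha_*+\beta_*)/2$ and $\Lambda=(c_*^2+\kappa_*\rho_*|\xi|^2)^{1/2}$. If $\bH=0$, then $\mathbb P\bmm$ solves the heat equation, and $v=(\Lambda\hat\theta,\,i\xi\cdot\hat\bmm/|\xi|)$ solves
\[
\pd_tv=Mv,\qquad M=\begin{pmatrix}0&-|\xi|\Lambda\\ |\xi|\Lambda&-2\omega_*|\xi|^2\end{pmatrix}.
\]
Define the symbols
\[
B_1(\theta,\bg,\bmm)=\Big(\Lambda\frac{\theta-i\xi\cdot\bg}{1+|\xi|^2},\frac{i\xi\cdot\bmm}{|\xi|}\Big),\qquad
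B_2(v_1,v_2)=\Big(\frac{v_1}\Lambda,\frac{i\xi v_1}\Lambda,-\frac{i\xi v_2}{|\xi|}\Big).
\]
They satisfy $|\pd_\xi^\beta B_i|\le C|\xi|^{-|\beta|}$, and $B_1B_2$ is the identity. The linearized flow is the semigroup $S(t)=S^\ac(t)+S^\sol(t)$, where $S^\ac(t)$ has the symbol $B_2e^{tM}B_1$ and $S^\sol(t)(\theta,\bg,\bmm)=(0,0,e^{\alpha_*t\Delta}\mathbb P\bmm)$. Writing $\CD\bH=(0,0,\DV\bH)$, we solve \eqref{nsk2} in the form
\begin{equation}\label{duhamel}
V(t)=S(t)V_0+\int_0^tS(t-t')\CD\bH(V(t'))\,dt'.
\end{equation}

\begin{lem}\label{symbol}
There exists $\xi_0\in(0,1/4]$ such that the following hold.
\begin{enumerate}
\item[\rm(1)] $|S^\ac(t,\xi)|+|S^\sol(t,\xi)|\le Ce^{-ct|\xi|^2}$ for all $t\ge0$.
\item[\rm(2)] $|\pd_\xi^\beta S(t,\xi)|\le C_\beta|\xi|^{-|\beta|}e^{-ct|\xi|^2}$ if $t\le4$ or $|\xi|\ge\xi_0$.
\item[\rm(3)] For $|\xi|\le2\xi_0$ we have $S^\ac(t,\xi)=\sum_\pm e^{\pm ic_*t|\xi|}M_\pm(t,\xi)$, where
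\begin{equation}\label{Mpm}
|\pd_t^n\pd_\xi^\beta M_\pm(t,\xi)|\le C_\beta|\xi|^{2n-|\beta|}e^{-ct|\xi|^2}\qquad(n=0,1,\ t\ge0,\ \xi\ne0).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
As in \cite{CDX}, consider $E=|v|^2-2\delta|\xi|\Lambda^{-1}\operatorname{Re}(v_1\bar v_2)$. Then
\[
\pd_tE=-|\xi|^2\big\{2\delta|v_1|^2+(4\omega_*-2\delta)|v_2|^2-4\delta\omega_*|\xi|\Lambda^{-1}\operatorname{Re}(v_1\bar v_2)\big\}.
\]
Since $|\xi|/\Lambda$ is bounded, for small $\delta>0$ both $E$ and the expression in braces are comparable to $|v|^2$. This gives (1).

We have $|\pd_\xi^\beta M|\le C|\xi|^{1-|\beta|}\Lambda$. Differentiating $\pd_te^{tM}=Me^{tM}$ in $\xi$ and using Duhamel's formula, we find by induction
\[
|\pd_\xi^\beta e^{tM}|\le C|\xi|^{-|\beta|}(1+t|\xi|\Lambda)^{|\beta|}e^{-ct|\xi|^2}.
\]
In both cases of (2), $t|\xi|\Lambda\le C(1+t|\xi|^2)$. So (2) follows with a smaller $c$.

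For small $|\xi|$, the eigenvalues of $M$ are
\begin{equation}\label{eigen}
\lambda_\pm=-\omega_*|\xi|^2\pm i\Omega,\qquad \Omega=|\xi|\sqrt{c_*^2+(\kappa_*\rho_*-\omega_*^2)|\xi|^2}.
\end{equation}
The projections $\Pi_\pm=(M-\lambda_\mp)/(\lambda_\pm-\lambda_\mp)$ and the function $(\Omega-c_*|\xi|)/|\xi|^2$ are smooth functions of $|\xi|$ up to $0$. Hence (3) holds for small $\xi_0$ with
$M_\pm=\varphi(\xi/2\xi_0)\,e^{t(\lambda_\pm\mp ic_*|\xi|)}B_2\Pi_\pm B_1$.
\end{proof}

Let $\Phi_0=\varphi(D/\xi_0)$ and $\Phi_\infty=1-\Phi_0$. For $T\ge1$, let $S_T(s)$ be the operator with symbol $S(T^2s,\xi/T)$, and define $S_T^\ac$, $S_T^\sol$, $M_{\pm,T}$ in the same way. The bounds in (1) and \eqref{Mpm} are invariant under this scaling, while the phase becomes $e^{\pm ic_*Ts|\xi|}$.

\subsection{Space-time estimates for sound waves}

We use four known results.

\medskip\noindent
(W1) \emph{Stationary phase} \cite[Ch.~VIII]{St}. If $\chi$ ranges over a bounded set of smooth functions supported in $1/2\le|\xi|\le2$, then for all $n$ and $\sigma\ge0$,
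\[
\big|\CF^{-1}[e^{\pm i\sigma|\xi|}\chi](y)\big|\le C_n(1+\sigma)^{-\frac{N-1}2}\big(1+\big||y|-\sigma\big|\big)^{-n}.
\]
(W2) \emph{Strichartz estimate} \cite{KeT}. If $p>2$, $2\le a\le\infty$ and $\frac2p+\frac{N-1}a\le\frac{N-1}2$, then
\[
\|e^{\pm it|D|}\Delta_0g\|_{L_p(\R,L_a)}\le C\|g\|_{L_2}.
\]
(W3) \emph{Stein--Tomas theorem} \cite[Ch.~IX]{St}. If $a\ge2(N+1)/(N-1)$, then
\[
\Big\|\int_{S^{N-1}}e^{iy\cdot\omega}g(\omega)\,d\omega\Big\|_{L_a}\le C\|g\|_{L_2(S^{N-1})}.
\]
(W4) \emph{Local smoothing} (Bourgain and Demeter \cite{BD}; see \cite[Section 1.1]{BHS}). If $N\ge3$ and $\gamma>(N-2)/4$, then
\[
\|e^{\pm it|D|}g\|_{L_4((1,2)\times\R^N)}\le C\|(1-\Delta)^{\gamma/2}g\|_{L_4}.
\]

\begin{thm}\label{wave}
Let $N\ge3$, $J=(1/2,4)$, $d=(N-1)(1/2-1/q)$ and $\eta>0$. For $R>0$, the function $u(s)=e^{\pm iRs|D|}\Delta_0g$ satisfies
\begin{align*}
\|u\|_{L_{\infty,\infty}(J)}&\le C(1+R)^{d}\|g\|_{L_q},&
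\|u\|_{L_3(J,L_\infty)}&\le C_\eta(1+R)^{d-\frac1q+\eta}\|g\|_{L_q},\\
\|u\|_{L_{r,3}(J)}&\le C(1+R)^{d-\frac1q}\|g\|_{L_q},&
\|u\|_{L_{4,4}(J)}&\le C_\eta(1+R)^{d-\frac14+\eta}\|g\|_{L_q}.
\end{align*}
All four exponents are non-negative, since $d-1/q=(N-3)/4$.
\end{thm}

\begin{proof}
For $R\le1$ the kernel is uniformly a Schwartz function, and Young's inequality suffices. Let $R\ge1$. By (W1) the kernel has $L_1$ norm at most $CR^{(N-1)/2}$, so
\begin{equation}\label{Linf}
\|u\|_{L_{\infty,\infty}(J)}\le CR^{\frac{N-1}2}\|g\|_{L_\infty}.
\end{equation}
Let $a=2r/q$, so that $a>4\ge2(N+1)/(N-1)$. For $L_2$ data we claim that
\begin{equation}\label{Ltwo}
\|u\|_{L_{\infty,\infty}(J)}+R^{\frac12-\eta}\|u\|_{L_2(J,L_\infty)}+R^{\frac12}\|u\|_{L_{a,2}(J)}+R^{\frac14}\|u\|_{L_{4,4}(J)}\le C_\eta\|g\|_{L_2},
\end{equation}
where only the second term depends on $\eta$. The first term is Bernstein's inequality. The second follows from (W2) with $p$ close to $2$ and H\"older's inequality in $s$, and the fourth is (W2) with exponents $(4,4)$. For the third, write in polar coordinates
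\[
u(s,y)=\int_{1/2}^2e^{\pm iRs\varrho}F_\varrho(y)\,d\varrho,\qquad
F_\varrho(y)=\frac{\varrho^{N-1}}{(2\pi)^N}\int_{S^{N-1}}e^{i\varrho y\cdot\omega}(\psi\hat g)(\varrho\omega)\,d\omega.
\]
Plancherel's theorem in $s$, Minkowski's inequality and (W3) give
\[
\|u\|_{L_{a,2}(\R)}\le CR^{-\frac12}\Big(\int_{1/2}^2\|F_\varrho\|_{L_a}^2\,d\varrho\Big)^{1/2}\le CR^{-\frac12}\|g\|_{L_2}.
\]

We interpolate the first three bounds of \eqref{Ltwo} with \eqref{Linf}, with weights $2/q$ and $1-2/q$, by the Riesz--Thorin theorem for mixed norms \cite{BP}. The resulting norms are $L_{\infty,\infty}(J)$, $L_q(J,L_\infty)$ and $L_{r,q}(J)$, with the stated powers of $R$. Since $q\ge3$, the first three estimates follow.

Finally, rescaling (W4) gives $\|u\|_{L_{4,4}(J)}\le C_\eta R^{(N-2)/4+\eta}\|g\|_{L_4}$. Interpolating this bound, with weight $4(1/2-1/q)$, with the last bound of \eqref{Ltwo} gives the fourth estimate.
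\end{proof}

From now on let
\begin{equation}\label{hb}
h=\tfrac14\ \ (N\ge3),\qquad h=\tfrac18\ \ (N=2),\qquad b=\tfrac25h.
\end{equation}
Note that $0<2b<h\le1/q$.

\begin{lem}\label{strich}
For $N\ge2$ and $T\ge1$ we have $\|S_T^\ac(\cdot)g\|_{L_4((0,4),L_4)}\le CT^{-h}\|g\|_{W^{N+2}_2}$.
\end{lem}

\begin{proof}
For frequencies $|\xi|\ge\xi_0T$, Lemma \ref{symbol} (1) and Sobolev's inequality give the bound with $T^{-1}$. For $|\xi|\le2\xi_0T$ we use Lemma \ref{symbol} (3). For any $s_0\le s$ there holds the pointwise inequality
\begin{equation}\label{freeze}
|e^{\pm ic_*Ts|D|}M_{\pm,T}(s)g|\le|e^{\pm ic_*Ts|D|}M_{\pm,T}(s_0)g|+\int_{s_0}^4|e^{\pm ic_*Ts|D|}(\pd_sM_{\pm,T})(s')g|\,ds'.
\end{equation}
Take $s_0=0$. The multipliers on the right do not depend on $s$ and are bounded by $C(1+|\xi|^2)$. The pair $(p,a)=(1/h,4)$ is admissible in (W2) and $1/h\ge4$. By scaling, the $j$-th dyadic block therefore contributes at most
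\[
C(T2^j)^{-h}2^{jN/4}(1+4^j)\|\Delta_jg\|_{L_2}.
\]
Since $0<N/4-h<N$, the sum over $j$ is at most $CT^{-h}\|g\|_{W^{N+2}_2}$.
\end{proof}

\section{Local well-posedness for \eqref{nsk}}

Fix the integers
\[
\ell=2N+5,\qquad k=2\ell-2=\ell+2N+3,\qquad K=k+N+1,
\]
and define
\begin{gather*}
\|f\|_{p,t}=\|f\|_{L_p}+\sup_j(2^j\sqrt t)^{K+\frac12}\|\Delta_jf\|_{L_p},\qquad
\langle f\rangle=\|f\|_{W^K_4}+\sup_{j\le0}\|\Delta_jf\|_{L_q},\\
\|V\|_Y=\sup_{0<t\le1}t^\tau\big(\|V(t)\|_{4,t}+\|V(t)\|_{r,t}\big).
\end{gather*}
The aim of this section is the following result.

\begin{thm}\label{local}
For every sufficiently small $\epsilon_1>0$ there is $\epsilon>0$ such that, if $\CI<\epsilon$, equation \eqref{duhamel} has exactly one solution on $(0,1]$ with $\|V\|_Y\le\epsilon_1$. It satisfies $V(t)\to V_0$ in $\mathcal S'$ and
\begin{gather*}
\|V\|_Y+\sup_{0<t\le1}\|\theta(t)\|_{L_\infty}+\langle V(1)\rangle\le C\CI,\\
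\|V(1)-S(1)V_0\|_{L_2\cap W^K_4}\le C\CI^2.
\end{gather*}
\end{thm}

After a dilation by $\sqrt t$, $\|\cdot\|_{p,t}$ is the norm of $B^{K+1/2}_{p,\infty}$. The standard product and composition estimates (see \cite[Ch.~2]{BCD}) thus hold uniformly in $t$:
\begin{equation}\label{product}
\|fg\|_{p,t}\le C\|f\|_{p_1,t}\|g\|_{p_2,t},\qquad \|G(f)-G(g)\|_{\infty,t}\le C\|f-g\|_{\infty,t}.
\end{equation}
Here $1/p=1/p_1+1/p_2$, and in the second estimate $G$ is smooth and $f$, $g$ are small in $\|\cdot\|_{\infty,t}$. By Lemma \ref{symbol} (2) and Bernstein's inequality,
\begin{equation}\label{block}
\|S(t)\Delta_jf\|_{L_p}\le C2^{jN(\frac1a-\frac1p)}e^{-ct4^j}\|\Delta_jf\|_{L_a}\qquad(t\le4,\ 1\le a\le p\le\infty).
\end{equation}

\begin{lem}\label{duh}
Let $n\in\{1,2\}$, $1\le a\le p$, $\gamma=n+N(1/a-1/p)\le2$ and $0\le\beta<1$. If $\|f(t)\|_{a,t}\le t^{-\beta}$ on $(0,1]$, then $g(t)=\int_0^tS(t-t')\nabla^nf(t')\,dt'$ satisfies $\|g(t)\|_{p,t}\le Ct^{1-\beta-\gamma/2}$.
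\end{lem}

\begin{proof}
Put $z=2^j\sqrt t$. If $z\le1$, \eqref{block} gives $\|\Delta_jg(t)\|_{L_p}\le Ct^{1-\beta-\gamma/2}z^\gamma$. If $z\ge1$, we split the integral at $t/2$ and obtain
\[
\|\Delta_jg(t)\|_{L_p}\le Ct^{1-\beta-\gamma/2}\big(z^\gamma e^{-cz^2/2}+z^{\gamma-2}z^{-K-\frac12}\big)\le Ct^{1-\beta-\gamma/2}z^{-K-\frac12}.
\]
Both bounds are summable in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $p\in\{4,r\}$. By \eqref{block}, $\|\Delta_jS(t)V_0\|_{L_p}$ is at most $C\CI2^{jN(1/q-1/p)}$ for $j\le0$, and at most $C\CI2^{2\tau j}e^{-ct4^j}$ for $j>0$. Since $q<4$, it follows that
\[
\|S(\cdot)V_0\|_Y+\langle S(1)V_0\rangle\le C\CI,
\]
and that $S(t)V_0\to V_0$ in $\mathcal S'$.

Consider the complete metric space of all $V=(\theta,\nabla\theta,\bmm)$ such that $\|V\|_Y\le\epsilon_1$ and $\theta(t)=\rho_0-\int_0^t\dv\bmm\,dt'$. The right-hand side $\Psi V$ of \eqref{duhamel} always has this form and satisfies this last identity. Sobolev's inequality gives $\|V(t)\|_{L_\infty}\le Ct^{-1/2}\|V\|_Y$. We write
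\[
\theta(t)=(1-e^{t\Delta})\theta(t)+e^{t\Delta}\rho_0-\int_0^t\dv e^{t\Delta}\bmm(t')\,dt'.
\]
The first term is bounded in $L_\infty$ by $C\sqrt t\|\nabla\theta(t)\|_{L_\infty}$, and the last by $Ct^{-1/2}\int_0^t\|\bmm\|_{L_\infty}dt'$. For $2^j\sqrt t\ge1$ we also use $\|\Delta_j\theta\|_{L_\infty}\le C2^{-2\tau j}\|\Delta_j\nabla\theta\|_{L_r}$. Hence, for $V$ and $V'$ in our space,
\[
\|\theta(t)\|_{\infty,t}\le C(\CI+\|V\|_Y),\qquad \|\theta(t)-\theta'(t)\|_{\infty,t}\le C\|V-V'\|_Y.
\]
Let $1/a=1/p+1/r$. By \eqref{structure} and \eqref{product},
\[
t^{2\tau}\|H_1(V)\|_{a,t}+t^\tau\|H_2(V)\|_{p,t}\le C(\CI+\|V\|_Y)\|V\|_Y,
\]
and the same norms of $H_i(V)-H_i(V')$ are bounded by $C(\CI+\epsilon_1)\|V-V'\|_Y$. Apply Lemma \ref{duh} to $H_1$ with $(\beta,\gamma)=(2\tau,1+N/r)$, and to $H_2$ with $(\beta,\gamma)=(\tau,2)$. In both cases $1-\beta-\gamma/2=-\tau$. Therefore
\[
\|\Psi V-S(\cdot)V_0\|_Y\le C(\CI+\|V\|_Y)\|V\|_Y,\qquad
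\|\Psi V-\Psi V'\|_Y\le C(\CI+\epsilon_1)\|V-V'\|_Y.
\]
For small $\epsilon_1$ and smaller $\epsilon$, the map $\Psi$ is a contraction of our space. Its fixed point satisfies $\|V\|_Y\le C\CI$ and $\|V-S(\cdot)V_0\|_Y\le C\CI^2$.

Both $H_1$ and $H_2$ are quadratic in $V$, so $\|H_i(V)\|_{2,t}\le C\|V\|_{4,t}^2\le Ct^{-2\tau}\CI^2$. As $2\tau<1$, the integral in \eqref{duhamel} tends to $0$ in $\mathcal S'$ as $t\to0$. Lemma \ref{duh} with $a=p=2$ gives $\|V(1)-S(1)V_0\|_{L_2}\le C\CI^2$. Since $q\ge2$, Bernstein's inequality then yields $\langle V(1)\rangle\le C\CI$.
\end{proof}

\section{Global well-posedness for \eqref{nsk} with small initial data}

In this section $T$ ranges over $1,2,4,\dots$, and $I=(1,4)$. A function $f$ with values in the space of $V$, and a flux $\bH$, are rescaled by
\[
f_T(s,y)=Tf(T^2s,Ty),\qquad \bH_T(s,y)=T^2\bH(T^2s,Ty).
\]
Thus $s\in I$ corresponds to $T^2<t<4T^2$. Mixed norms are taken over $I$ unless stated otherwise. We fix
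\begin{equation}\label{eta}
\eta=\frac{h-2b}{3k+1}\in\Big(0,\frac1{60}\Big).
\end{equation}

\subsection{Decay property of solutions to the linearized problem}

\begin{thm}\label{decay}
Let $w(t)=S(t-1)f$ for $t\ge1$, and $W=|w_T|_{k+1}$. Then, uniformly in $T$,
\[
T^{-\frac1q}\|W\|_{L_{\infty,\infty}}+T^{-\eta}\|W\|_{L_3(I,L_\infty)}+\|W\|_{L_{r,3}}+T^{-b}\|W\|_{L_{4,4}}\le C\langle f\rangle.
\]
\end{thm}

\begin{proof}
By the inequalities of Sobolev and Minkowski, each of the four norms of $W$ is at most $C\|w_T\|_{L_\infty(I,W^K_4)}$. Lemma \ref{symbol} (2) and Mikhlin's theorem bound this quantity by $C\langle f\rangle$ if $T=1$. They also give
\begin{equation}\label{high}
\|S(t-1)\Phi_\infty f\|_{W^K_4}\le Ce^{-ct}\|f\|_{W^K_4},
\end{equation}
which takes care of the high frequencies for every $T$.

It remains to treat $S(t-1)\Phi_0f$ for $T\ge2$. Its rescaling is $S_T(s-T^{-2})g$ with $g(y)=T(\Phi_0f)(Ty)$. Here $s-T^{-2}\in J=(1/2,4)$, and
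\[
\sup_j\|\Delta_jg\|_{L_q}\le CT^{1-\frac Nq}\langle f\rangle\le C\langle f\rangle.
\]
For $s\in J$ we have
\[
\|\Delta_jS_T^\sol(s)g\|_{W^K_4}\le C2^{jN(\frac1q-\frac14)}e^{-c4^j}\langle f\rangle,
\]
which is summable in $j$. If $N=2$, then $q=2$, and the same bound holds for $S_T^\ac$ by Plancherel's theorem and Lemma \ref{symbol} (1).

Let $N\ge3$. We use Lemma \ref{symbol} (3) and \eqref{freeze} with $s_0=1/2$, applied to $\pd^\beta g$ with $|\beta|\le k+1$. It then suffices to estimate $e^{\pm ic_*Ts|D|}g'$, where $g'$ is $M_{\pm,T}(1/2)\pd^\beta g$ or $(\pd_sM_{\pm,T})(s')\pd^\beta g$ with $s'\in J$. By \eqref{Mpm},
\[
\|\Delta_jg'\|_{L_q}\le Ce^{-c4^j}T^{1-\frac Nq}\langle f\rangle.
\]
Let $E$ be one of the four norms in Theorem \ref{wave}. Let $a\in\{\infty,r,4\}$ be its exponent in space, and $\gamma\ge0$ the corresponding power of $1+R$. Rescaling Theorem \ref{wave} to frequency $2^j$, with $R=c_*T2^j$, and using $a>q$, we obtain
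\[
\|e^{\pm ic_*Ts|D|}g'\|_E\le C\sum_j2^{jN(\frac1q-\frac1a)}(1+T2^j)^\gamma e^{-c4^j}\,T^{1-\frac Nq}\langle f\rangle\le CT^{\gamma+1-\frac Nq}\langle f\rangle.
\]
Because $q=4N/(N+1)$, we have $d+1-N/q=1/q$. The four powers of $T$ are therefore $1/q$, $\eta$, $0$ and $1/q-1/4+\eta$. The last one is at most $1/12+1/60=b$.
\end{proof}

\subsection{A proof of Theorem \ref{global}}

Let $V$ be the solution on $(0,1]$ given by Theorem \ref{local}, and let $w(t)=S(t-1)V(1)$. For $t\ge1$ we look for $V=w+z$ with
\begin{equation}\label{fixed}
z=\Gamma\bH(w+z),\qquad (\Gamma\bH)(t)=\int_1^tS(t-t')\CD\bH(t')\,dt'.
\end{equation}
The underlying space is $\{z\mid\CN(z)\le\CI\}$, where
\begin{align*}
\CN(z)=\sup_T\Big\{&T^{-2b}\|z_T\|_{L_\infty(I,L_2)}+T^{-h}\big(\|z_T\|_{L_\infty(I,W^k_2)}+\|z_T\|_{L_2(I,W^{k+1}_2)}\big)\\
&+T^{-b}\big\||z_T|_\ell\big\|_{L_{4,4}}+\big\||z_T|_\ell\big\|_{L_{r,3}}+\big\||z_T|_{\ell-1}\big\|_{L_3(I,L_\infty)}\Big\}.
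\end{align*}
Given $z$ in this space, let $V=w+z$, $\bH=\bH(V)$ and $Z=\Gamma\bH$. We shall prove
\begin{equation}\label{goal}
\CN(Z)\le C\CI^2.
\end{equation}

\step{Estimates of the nonlinear terms.}

By Theorem \ref{decay}, Sobolev's inequality and $h\le1/q$,
\begin{equation}\label{V}
\begin{gathered}
\big\||V_T|_{\ell+1}\big\|_{L_{\infty,\infty}}\le CT^{\frac1q}\CI,\qquad
\big\||V_T|_\ell+T^{-1}|V_T|_{\ell+1}\big\|_{L_{r,3}}\le C\CI,\\
\big\||V_T|_\ell\big\|_{L_{4,4}}\le CT^b\CI,\qquad
\big\||V_T|_{\ell-1}\big\|_{L_3(I,L_\infty)}\le CT^\eta\CI.
\end{gathered}
\end{equation}
In particular $T^{-1}|V_T|_{\ell+1}\le C\CI$ everywhere. By \eqref{structure},
\[
\bH_T=T^2H_1(V_T/T)+T^{-1}\nabla\big(T^2H_2(V_T/T)\big),
\]
and $H_1$, $H_2$ vanish to second order at $0$. When at most $k+1=2\ell-1$ derivatives are distributed by the chain rule, at most one factor receives more than $\ell-1$ of them. Every factor beyond the second comes with $T^{-1}$. Hence
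\begin{equation}\label{point}
|\bH_T|_n\le C|V_T|_{\ell-1}\big(|V_T|_n+T^{-1}|V_T|_{n+1}\big)\qquad(0\le n\le k).
\end{equation}
Let $1/a=1/4+1/r$. H\"older's inequality, \eqref{V} and \eqref{point} give
\begin{equation}\label{H1}
T^{-2b}\|\bH_T\|_{L_2(I,L_2)}+\big\||\bH_T|_\ell\big\|_{L_{r/2,3/2}}+T^{-b}\big\||\bH_T|_\ell\big\|_{L_{a,12/7}}\le C\CI^2.
\end{equation}

At the top order we must absorb the factor $T^\eta$ in \eqref{V}. Interpolating between $L_\infty(I,W^k_2)$ and $L_2(I,W^{k+1}_2)$ gives $\|z_T\|_{L_6(I,W^{k+1/3}_2)}\le CT^h\CI$. We interpolate this with the bound in $L_\infty(I,L_2)$, which receives the weight $1/(3k+1)$. By \eqref{eta},
\[
\|z_T\|_{L_6(I,W^k_2)}\le CT^{h-\eta}\CI.
\]
Using \eqref{point} with $n=k$, we obtain
\begin{align}
\|\bH_T\|_{L_2(I,W^k_2)}
&\le C\big\||V_T|_{\ell-1}\big\|_{L_{4,4}}\big\||w_T|_{k+1}\big\|_{L_{4,4}}
+C\big\||V_T|_{\ell-1}\big\|_{L_3(I,L_\infty)}\|z_T\|_{L_6(I,W^k_2)}\notag\\
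&\quad+CT^{-1}\big\||V_T|_{\ell-1}\big\|_{L_{\infty,\infty}}\|z_T\|_{L_2(I,W^{k+1}_2)}\notag\\
&\le C(T^{2b}+T^h)\CI^2\le CT^h\CI^2.\label{H2}
\end{align}

Extend $\bH$ by zero to $t<1$. If $T'<T$ and $\lambda=T/T'$, then $\bH_T(s,y)=\lambda^2\bH_{T'}(\lambda^2s,\lambda y)$. With $\lambda=2$, this shows that \eqref{H1} and \eqref{H2} remain true when $I$ is replaced by $I'=(1/4,4)$. The scales $\lambda\ge4$ cover $I''=(0,1/4)$. On passing from $\bH_{T'}$ to $\bH_T$, a norm that is $L_1$ in time and $L_p$ in space is multiplied by $\lambda^{-N/p}$. Summing the geometric series, we get from \eqref{H1}
\begin{equation}\label{H3}
T^{-2b}\|\bH_T\|_{L_1(I'',L_2)}+\|\bH_T\|_{L_{r/2,1}(I'')}+T^{-b}\|\bH_T\|_{L_{a,1}(I'')}\le C\CI^2.
\end{equation}
For $s\in I$ we split $Z_T=Z'+Z''$, where
\[
Z'(s)=\int_{1/4}^sS_T(s-s')\CD\bH_T(s')\,ds',\qquad Z''(s)=\int_0^{1/4}S_T(s-s')\CD\bH_T(s')\,ds'.
\]

\step{Estimates in $L_2$.}

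By Lemma \ref{symbol} (1), Plancherel's theorem and Young's inequality in time,
\[
\|Z'\|_{L_\infty(I,W^n_2)}+\|Z'\|_{L_2(I,W^{n+1}_2)}\le C\|\bH_T\|_{L_2(I',W^n_2)}\qquad(n=0,k).
\]
Moreover $Z''(s)=S_T(s-1/2)g$ with $g=\int_0^{1/4}S_T(1/2-s')\CD\bH_T(s')\,ds'$, and
\begin{equation}\label{far}
\|g\|_{W^{k+1}_2}\le C\|\bH_T\|_{L_1(I'',L_2)}\le CT^{2b}\CI^2.
\end{equation}
Together with \eqref{H1} and \eqref{H2}, this bounds the first line of $\CN(Z)$ by $C\CI^2$.

For the second line we write $Z_T=Z^\ac+Z^\sol$, according to $S_T=S_T^\ac+S_T^\sol$.

\step{Estimates of the acoustic part.}

We apply Lemma \ref{strich} to $g$, and to $\CD\bH_T(s')$ for each $s'\in I'$, and use Minkowski's inequality. Since $k=(\ell+N)+(N+2)+1$, \eqref{H2} and \eqref{far} give
\[
\|Z^\ac\|_{L_4(I,W^{\ell+N}_4)}\le CT^{-h}\big(\|g\|_{W^k_2}+\|\bH_T\|_{L_1(I',W^k_2)}\big)\le C\CI^2.
\]
By the inequalities of Sobolev and Minkowski, this norm dominates the three norms in the second line of $\CN$.

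\step{Estimates of the solenoidal part.}

The derivatives of order $n$ of the kernel of $e^{\alpha_*s\Delta}\mathbb P$ are bounded by $C\mathcal O_n$, where $\mathcal O_n(s,y)=(\sqrt s+|y|)^{-N-n}$; see \cite[Ch.~11]{LR}. We have
\begin{align*}
\|\mathcal O_1(\cdot,y)\|_{L_{3/2}(0,4)}&\le C\min\{|y|^{\frac13-N},|y|^{-N-1}\},\\
\|\mathcal O_0(\cdot,y)\|_{L_3(0,4)}&\le C\min\{|y|^{\frac23-N},|y|^{-N}\}.
\end{align*}
Since $3N<r<\infty$, these functions of $y$ belong to $L_{r'}$ and $L_{(r/2)'}$ respectively, where the prime denotes the dual exponent. Let $F=1_{I'}|\bH_T|_\ell$. With convolution in $(s,y)$, the solenoidal part of $Z'$ satisfies
\[
|Z'^{\,\sol}|_\ell\le C\,\mathcal O_1*F,\qquad |Z'^{\,\sol}|_{\ell-1}\le C\,\mathcal O_0*F.
\]
Young's inequality, first in $s$ and then in $y$, yields
\begin{align*}
\big\||Z'^{\,\sol}|_\ell\big\|_{L_{r,3}}+\big\||Z'^{\,\sol}|_{\ell-1}\big\|_{L_{\infty,\infty}}&\le C\|F\|_{L_{r/2,3/2}(I')}\le C\CI^2,\\
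\big\||Z'^{\,\sol}|_\ell\big\|_{L_{4,4}}&\le C\|F\|_{L_{a,12/7}(I')}\le CT^b\CI^2.
\end{align*}
In $Z''$ we have $s-s'\ge3/4$. Hence, with convolution in $y$,
\[
\sup_{s\in I}|Z''^{\,\sol}(s)|_\ell\le C(1+|\cdot|)^{-N-1}*\int_0^{1/4}|\bH_T(s')|\,ds'.
\]
By \eqref{H3}, the right-hand side is at most $C\CI^2$ in $L_r\cap L_\infty$, and at most $CT^b\CI^2$ in $L_4$. This completes the proof of \eqref{goal}.

\step{Existence and uniqueness.}

By \eqref{goal}, for small $\CI$ the map $z\mapsto\Gamma\bH(w+z)$ sends $\{\CN(z)\le\CI\}$ into itself. Give this set the metric $\|e^{-t}(z-z')\|_{L_2((1,\infty),W^1_2)}$. The metric is finite because the bounds in $\CN$ grow polynomially, and the set is complete by Fatou's lemma. By Lemma \ref{symbol} (1), and because $(|\xi|+|\xi|^2)/(1+c|\xi|^2)$ is bounded,
\[
\|e^{-t}\Gamma\bH\|_{L_2((1,t_1),W^1_2)}\le C\|e^{-t}\bH\|_{L_2((1,t_1),L_2)}\qquad(1<t_1\le\infty),
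\]
with $C$ independent of $t_1$. By \eqref{structure}, for $V$ and $V'$ small in $W^1_\infty$,
\[
|\bH(V)-\bH(V')|\le C\big(\|V\|_{W^1_\infty}+\|V'\|_{W^1_\infty}\big)|V-V'|_1.
\]
Since \eqref{V} gives $\|V(t)\|_{W^1_\infty}\le C\CI$ for $t\ge1$, the map is a contraction. Its fixed point solves \eqref{fixed} and satisfies $\CN(z)\le C\CI^2$. Thus $V$ solves \eqref{duhamel} for all $t>0$. It is locally bounded on $(0,\infty)$ with values in $W^{\ell+1}_\infty$, so by \eqref{nsk2} it is a classical solution.

For a sufficiently small fixed $\epsilon_1$, and $\epsilon$ smaller still, $V$ belongs to the class
\begin{equation}\label{class}
\|V\|_Y\le\epsilon_1,\qquad \sup_{t\ge1}\|V(t)\|_{W^1_\infty}\le\epsilon_1,\qquad V\in L_{\infty,\rm loc}([1,\infty),W^1_4).
\end{equation}
Two solutions in this class coincide on $(0,1]$ by Theorem \ref{local}. Their fluxes belong to $L_2((1,t_1),L_2)$ for every finite $t_1$. Hence their difference belongs to $L_2((1,t_1),W^1_2)$, and it vanishes by the contraction estimate.

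\step{Estimates of the solution.}

The first bound in \eqref{V} is \eqref{main2}. Together with Theorem \ref{local}, it bounds $\theta$ in $L_\infty$. To estimate $[V]$, let $B$ be a ball of radius $R$. By H\"older's inequality and $2\tau=1-N/r$, the times $t\le1$ contribute at most
\[
CR^{-\frac{2N}r}\int_0^{\min\{1,R^2\}}t^{-2\tau}\,dt\;\|V\|_Y^2\le C\CI^2
\]
to $R^{-N}\int_0^{R^2}\int_B|V|^2$. Each scale $T\le R$ contributes at most $C(T/R)^{2N/r}\|V_T\|_{L_{r,3}}^2$. Summing over $T$ gives \eqref{main1}.

Finally, $V(t)-S(t)V_0=S(t-1)f+z(t)$, where $f=V(1)-S(1)V_0$. By Theorem \ref{local}, Lemma \ref{symbol} (1) and \eqref{high}, the first term is at most $C\CI^2t^{-N/4}$ in $L_\infty$. The second is at most $C\CI^2t^{-(1-h)/2}$. This proves \eqref{main3} and Theorem \ref{global}.\qed

\begin{proof}[Proof of Corollary \ref{kato}]
Let $\delta\le\rho_*$ be the norm in the statement, and take $r=4N^2$. We have $\|\Delta_jV_0\|_{L_q}\le C\delta(1+2^j)$ and $\|\Delta_jV_0\|_{L_N}\le C\delta$. For $j>0$, Bernstein's inequality gives $\|\Delta_jV_0\|_{L_r}\le C\delta2^{2\tau j}$, and the same bound in $L_4$ if $N\le4$. If $N\ge5$, interpolation between $L_q$ and $L_N$ gives $\|\Delta_jV_0\|_{L_4}\le C\delta2^{j(N-4)/(N-3)}\le C\delta2^{2\tau j}$. Hence $\CI\le C\delta$.
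\end{proof}

\section{Optimality of the exponent}

This section contains the proof of Theorem \ref{sharp}. The examples are incoming spherical waves of wavelength $T$ that focus at the origin at times of order $T^2$.

Let $L(t,\xi)$ be the $(1,1)$ entry of $e^{tM}$. It is real and radial. When $\bmm_0=0$, the first component $\theta_L$ of $S(t)V_0$ is given by $\hat\theta_L=L\hat\rho_0$. For small $|\xi|$, \eqref{eigen} gives
$L=e^{-\omega_*t|\xi|^2}(\cos t\Omega+\omega_*|\xi|^2\Omega^{-1}\sin t\Omega)$.
Thus for large $T$,
\begin{equation}\label{L}
L(T\sigma,\xi/T)=e^{-\omega_*\sigma|\xi|^2/T}\cos(c_*\sigma|\xi|)+O(T^{-1})\qquad(\tfrac12\le|\xi|\le2,\ 0\le\sigma\le T).
\end{equation}
Let $k_T(\sigma,\cdot)=\CF^{-1}[\psi(\xi)L(T\sigma,\xi/T)]$. By Lemma \ref{symbol} (3) and (W1), for every $\beta$ and $m$,
\begin{equation}\label{kT}
|\pd_y^\beta k_T(\sigma,y)|\le C(1+\sigma)^{-\frac{N-1}2}\big(1+\big||y|-c_*\sigma\big|\big)^{-m}.
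\end{equation}
The same bound holds with $S^\ac$ in place of $L$. We test functions by $Af=(\psi(TD)f)(0)$, and note that $|Af|\le C\|f\|_{L_\infty}$.

By \eqref{main3}, if $V^\delta$ is the solution with data $\delta V_0$, then
\begin{equation}\label{linearize}
V^\delta/\delta\to S(t)V_0\quad\text{uniformly on $[1,\infty)\times\R^N$ as $\delta\to0$}.
\end{equation}
It therefore suffices to prove (1) and (2) for the linear flow restricted to $t\ge1$.

\begin{proof}[Proof of Theorem \ref{sharp} (1)]
If $N=2$, take $\rho_0=0$ and $\bmm_0=T^{-1}\mathbf v(x/T)$, where $\mathbf v\ne0$ is a solenoidal Schwartz field. Then $[1_{t\ge1}S(t)V_0]\ge c$ by scaling, while $\|V_0\|_{(p)}\le CT^{2/p-1}\to0$.

If $N\ge3$, take $\bmm_0=0$ and
\[
\rho_0(x)=\int_{T/2}^T\cos(c_*\sigma)\,k_T(\sigma,x/T)\,d\sigma.
\]
By \eqref{kT}, $\rho_0$ and its derivatives are bounded by $CT^{-(N-1)/2}(1+|x|/T^2)^{-N-1}$. Hence
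\[
\|V_0\|_{(p)}\le CT^{\frac{2N}p-\frac{N-1}2}.
\]
We have $\hat\rho_0(\xi)=T^Na_T(T\xi)$, where
\[
a_T(\xi)=\psi(\xi)\int_{T/2}^T\cos(c_*\sigma)L(T\sigma,\xi/T)\,d\sigma.
\]
By \eqref{L}, $a_T\ge cT$ on the shell $||\xi|-1|\le c/T$ if $c$ is small. Consequently
\[
\int_{T/2}^T\cos(c_*\sigma)\,A\theta_L(T\sigma)\,d\sigma=(2\pi)^{-N}\int_{\R^N}a_T^2\,d\xi\ge cT.
\]
The left-hand side is at most $(\int_{T^2/2}^{T^2}|A\theta_L(t)|^2dt)^{1/2}$. We use
\[
|Af|^2\le CT^{-N}\int(1+|x|/T)^{-N-1}|f|^2\,dx
\]
and cover $\R^N$ by balls of radius $T$. This bounds the left-hand side by $C[1_{t\ge1}\theta_L]$. Therefore
\[
\frac{[1_{t\ge1}S(t)V_0]}{\|V_0\|_{(p)}}\ge cT^{\frac{N+1}2-\frac{2N}p},
\]
which tends to infinity when $p>4N/(N+1)$. The assertion follows from \eqref{linearize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (2)]
Let $U_0^T$ be the data with $\bmm_0=0$ and $\rho_0(x)=k_T(T,x/T)$. By \eqref{kT}, \eqref{L} and the Riemann--Lebesgue lemma, for all $1\le p\le\infty$, $n\ge0$ and large $T$,
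\begin{equation}\label{shell}
\begin{gathered}
\|U_0^T\|_{W^n_p}\le CT^{\frac{2N-1}p-\frac{N-1}2},\\
A\theta_L(T^2)=(2\pi)^{-N}\int_{\R^N}\psi(\xi)^2L(T^2,\xi/T)^2\,d\xi\ge c_0>0.
\end{gathered}
\end{equation}
For $N\ge3$ the first bound gives $\CI\le CT^{1-1/q}$. So $\|\theta_L(t)\|_{L_\infty}\ge c\,\CI\,t^{-1/2+1/(2q)}$ at $t=T^2$, and \eqref{linearize} concludes the proof.
\end{proof}

For (3), we consider weakly continuous distributional solutions of \eqref{nsk2} with $V\in L_\infty((0,T^2),L_2)$ that obey the energy inequality
\begin{equation}\label{energy}
\CE(t)\le\CE(0),\qquad \CE=\int_{\R^N}\Big(\frac{|\bmm|^2}{2\rho}+\rho\int_{\rho_*}^\rho\frac{P(z)-P(\rho_*)}{z^2}\,dz+\frac{\kappa_*}2|\nabla\rho|^2\Big)dx.
\end{equation}
Every smooth solution in the $L_2$-Sobolev class is of this kind.

\begin{proof}[Proof of Theorem \ref{sharp} (3)]
Since $P'(\rho_*)>0$, there is $\delta_0\in(0,\rho_*/2)$ such that $\CE$ is comparable to $\|V\|_{L_2}^2$ whenever $|\theta|\le\delta_0$. Let $V_0^T=\delta U_0^T$, where $\delta>0$ is chosen below independently of $T$. If $p>(4N-2)/(N-1)$, then $\|V_0^T\|_{(p)}\to0$ by \eqref{shell}.

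Suppose that a solution on $[0,T^2]$ satisfies \eqref{energy} and $|\theta|\le\delta_0$. By \eqref{structure} and \eqref{shell} with $p=2$,
\[
\|H_1(V(t))\|_{L_1}+\|H_2(V(t))\|_{L_1}\le C\|V(t)\|_{L_2}^2\le C\delta^2T^N.
\]
Taking the Fourier transform of \eqref{nsk2} shows that \eqref{duhamel} holds. Only $S^\ac$ contributes to its first component. By \eqref{kT}, for $i=1,2$ and $t\le T^2$, the kernel of $\psi(TD)S^\ac(t)\nabla^i$ is bounded by $CT^{-N-1}(1+t/T)^{-(N-1)/2}$. With $\theta_L$ as in \eqref{shell}, and since $N\ge4$,
\[
|A\theta(T^2)-\delta A\theta_L(T^2)|\le C\delta^2T^{-1}\int_0^{T^2}(1+t/T)^{-\frac{N-1}2}\,dt\le C_1\delta^2,
\]
where $C_1$ does not depend on $T$ or $\delta$. Choose $\delta=c_0/(2C_1)$. Then $A\theta(T^2)\ge c_0\delta/2$, and so $\|\theta(T^2)\|_{L_\infty}\ge c_1$ for some $c_1>0$ independent of $T$. The assertion holds with $\delta_1=\min\{\delta_0,c_1/2\}$. Finally, $N>(4N-2)/(N-1)$ when $N\ge5$.
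\end{proof}

\end{document}
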